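\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rmq}{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\colim}{colim}

\title{The Subtoposes of Presheaves of Spaces\\on a Finite Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

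\begin{document}
\maketitle

\begin{abstract}
When $\cC$ is finite and Cauchy-complete, every subtopos of $[\cC^\op,\Set]$ comes from a full subcategory. We study what is left of this theorem for the $\infty$-topos $\cP(\cC)$ of presheaves of spaces. Every subtopos of $\cP(\cC)$ is a nilpotent thickening of some $\cP(\cD)$, with an optimal bound on the order, and hypercompleteness is detected by sheaves of spectra on the slices. The thickenings do occur: a category with three objects already has a continuum of them. They can be invisible to chain complexes and to all Morava $K$-theories but a prescribed one. Finally, no algorithm decides whether a finite category has any, and the hypercompleteness of finite sites is $\Pi^1_1$-hard.
\end{abstract}

Each full subcategory $\cD$ of a small category $\cC$ gives a subtopos $[\cD^\op,\Set]$ of $[\cC^\op,\Set]$. Marquès \cite{Mar} calls $\cC$ \emph{universally rigid} when there are no others, and characterizes the categories whose slices all have this property (see also \cite{DLL}). His theorem unifies three classes of Cauchy-complete examples:
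\begin{enumerate}[label=(C\arabic*)]
\item The finite categories, and more generally those with finite slices \cite[IV.9]{SGA4}, \cite[Prop.~4.10]{KL}, \cite[C2.2.21]{Joh}.
\item The categories with (split epi, split mono) factorizations in which each object has finitely many subobjects \cite[Cor.~3.3]{Men}.
\item The Artinian posets \cite[Thm.~2.12]{Lin}.
\end{enumerate}

This paper takes up the same classification problem for the $\infty$-topos $\cP(\cC)$ of presheaves of spaces, whose subtoposes are no longer determined by Grothendieck topologies. Call $\cC$ \emph{$\infty$-universally rigid} if every subtopos of $\cP(\cC)$ is $\cP(\cD)$ for a full subcategory $\cD$. The criteria (C2) and (C3) remain valid. The finite case, which goes back to Grothendieck and Verdier, does not: there is a site with three objects whose sheaves of spaces are not hypercomplete.

We prove that the theorem on finite categories is true \emph{up to nilpotents} (Theorem~\ref{thm:nil}). We then show that these nilpotents reach every chromatic height (Theorem~\ref{thm:chrom}), and that their existence is undecidable (Theorem~\ref{thm:undec}). The conditions of \cite{Mar} can be checked mechanically on a finite category, so $\infty$-universal rigidity has no characterization of that kind.

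\begin{rmq}
The usual sites that fail to be hypercomplete are infinite: the poset of \cite[App.~A]{DHI}, the Hilbert cube, and the finite quotients of $\mathbb Z_p$ \cite[\S6.5.4, 7.2.2.31]{HTT}. I know of no earlier finite example. Stenzel \cite[\S5]{Ste} classifies the subtoposes of a few presheaf $\infty$-toposes. Our notion of nilpotence is that of Anel, Biedermann, Finster and Joyal \cite{ABFJ3}, and Theorem~\ref{thm:nil} rests on two of their results. Clausen and Mathew \cite{CM} relate hypercompleteness to a different kind of nilpotence, that of descent towers.
\end{rmq}

\paragraph{Notations} The categories $\cC$, $\cD$, $\Lambda$ are ordinary small categories, and $gf$ means $f$ followed by $g$. All limits and colimits are taken in the $\infty$-categorical sense. We write $\cS_*$ for pointed spaces, $y$ for the Yoneda embedding and $\pp$ for the pushout product. A \emph{subtopos} is an accessible left exact localization, and $\cP(\cD)$ sits in $\cP(\cC)$ by right Kan extension. A presheaf is \emph{discrete} if it takes values in sets.

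\section{An example and three theorems}\label{sec:statements}

Let $\cD\subseteq\cC$ be a full subcategory closed under retracts. Let $I_c\subseteq yc$ be the sieve of morphisms factoring through $\cD$. The sieves containing $I_c$ form a topology, and we write $\Sh(\cC,\cD)$ for its $\infty$-topos of sheaves. When $\cC$ is universally rigid, every topology arises from a unique $\cD$. By a \emph{finite site} we mean such a pair with $\cC$ finite and Cauchy-complete.

A map of presheaves is a \emph{$\cD$-equivalence} if it is invertible at each object of $\cD$. It is \emph{$\cD$-local}, or just \emph{local}, if its sheafification is invertible. Local maps are $\cD$-equivalences. The converse holds for monomorphisms, and then for all truncated maps, by induction on the diagonal. Consequently, the $\infty$-connected maps of sheaves are the $\cD$-equivalences, and $\cP(\cD)$ is the hypercompletion of $\Sh(\cC,\cD)$. The site is \emph{hypercomplete} when the two coincide.

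If $\cC$ is universally rigid, then by \cite[6.2.2.17, 6.5.2.19]{HTT} each subtopos $\cX$ of $\cP(\cC)$ satisfies
\[\cP(\cD)\subseteq\cX\subseteq\Sh(\cC,\cD)\]
for a unique $\cD$. Such a $\cC$ is thus $\infty$-universally rigid exactly when all the sites $(\cC,\cD)$ are hypercomplete. The next statement covers (C2) and (C3).

\begin{prop}\label{prop:EZ}
Suppose that each morphism of $\cC$ is a split epimorphism followed by a monomorphism, and that the posets of subobjects are Artinian. Then $\cC$ is $\infty$-universally rigid.
\end{prop}

\begin{exmp}\label{ex:three}
Let $\cC$ have a zero object $0$ and two other objects $X$, $Y$. Besides identities and zero morphisms, it has $a:Y\to X$, $b:X\to Y$ and $\varepsilon=ba$, with $ab=0$. Take $\cD=\{0,Y\}$. The only proper covering sieve is $I_X$, and it is the cofiber of the monomorphism $b:yX\to yY$. So a presheaf of chain complexes with $F(0)=0$ is a sheaf if and only if
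\[F(X)\xrightarrow{\ a^*\ }F(Y)\xrightarrow{\ b^*\ }F(X)\]
is a fiber sequence. For a field $k$, consider the unbounded complexes
\[F(Y)=\bigl(\cdots\xrightarrow{\varepsilon}k[\varepsilon]/\varepsilon^2\xrightarrow{\varepsilon}k[\varepsilon]/\varepsilon^2\xrightarrow{\varepsilon}\cdots\bigr),\qquad
F(X)=\bigl(\cdots\xrightarrow{0}k\xrightarrow{0}k\xrightarrow{0}\cdots\bigr),\]
with $a^*(1)=\varepsilon$ and $b^*$ the reduction modulo $\varepsilon$. The sequence is short exact, so $F$ is a sheaf. It is acyclic on $\cD$ but not at $X$. Hence the sheaf of spaces $\Omega^\infty F$ is $\infty$-connected and not terminal. By Lemma~\ref{lem:continuum}, $\cP(\cC)$ has at least $2^{\aleph_0}$ subtoposes.
\end{exmp}

The \emph{height} of an object $d$ is the supremum of the $n$ for which there is a chain $d_1\to\cdots\to d_n=d$ of non-invertible split monomorphisms. The height of $\cD$ is the supremum of the heights of its objects. For a finite category, it is at most the number of objects.

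Write $\cD_{/c}\subseteq\cC_{/c}$ for the morphisms with domain in $\cD$. Then $\Sh(\cC_{/c},\cD_{/c})$ is a slice of $\Sh(\cC,\cD)$, and a map over $yc$ is local for the former exactly when it is for the latter. Given an $\mathbb E_1$-ring spectrum $R$, we call the site \emph{$R$-hypercomplete} if, for each $c$, every sheaf of $R$-modules on $\cC_{/c}$ that vanishes on $\cD_{/c}$ is zero. Hypercompleteness implies this for every $R$, as one sees by applying $\Omega^\infty$ to the shifts of the sheaf.

\begin{thm}\label{thm:nil}
Let $\cC$ be universally rigid and let $\cD$ have finite height $h$, as is the case for every finite site.
\begin{enumerate}[label=(\roman*)]
\item In every subtopos between $\cP(\cD)$ and $\Sh(\cC,\cD)$, the pushout product of any $h$ maps that are $\infty$-connected is invertible.
\item The site is hypercomplete if and only if it is $\mathbb S$-hypercomplete, where $\mathbb S$ is the sphere spectrum.
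\end{enumerate}
For each $h\geq2$, there is a finite site of height $h$ for which (i) fails with $h-1$ maps.
\end{thm}

The sphere spectrum cannot be replaced by $\mathbb Z$ in (ii), nor by any proper subfamily of the Morava $K$-theories of positive finite height.

\begin{thm}\label{thm:chrom}
Let $p$ be a prime and $n\geq1$. There is a finite site which is not $K(n)$-hypercomplete at $p$, but which is $R$-hypercomplete for $R=\mathbb Z$ and for every other Morava $K$-theory $R$.
\end{thm}

\begin{thm}\label{thm:undec}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item From a Turing machine $\cM$, one can compute a finite Cauchy-complete category $\cC_\cM$ with the following properties. If $\cM$ runs forever, then $\cC_\cM$ is $\infty$-universally rigid, so that $\cP(\cC_\cM)$ has finitely many subtoposes. If $\cM$ halts, then $\cP(\cC_\cM)$ has at least $2^{\aleph_0}$ subtoposes.
\item The set of hypercomplete finite sites is $\Pi^1_1$-hard. In particular, it is not definable in first-order arithmetic.
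\end{enumerate}
\end{thm}

\section{The proofs}

We rely on two results about an arbitrary $\infty$-topos.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Let $\Sigma$ be a set of maps. The objects that are local with respect to all base changes of iterated diagonals of maps in $\Sigma$ (including these maps themselves) form the largest subtopos in which $\Sigma$ is inverted. The maps that it inverts form the smallest class containing these diagonals and the equivalences, and closed under composition, base change and colimits \cite[Thm.~4.3.3 and \S4.2]{ABFJ1}. When $\Sigma$ consists of monomorphisms, the higher diagonals are invertible.
\item\label{B} If $\Delta f\pp\Delta g$ is invertible, then the pushout square of $f$ and $g$ is a pullback. This is the generalized Blakers--Massey theorem \cite[Thm.~4.1.1]{ABFJ0} for the modality whose left class consists of the equivalences.
\end{enumerate}

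\subsection{Nilpotence}

The \emph{cellular} presheaves form the smallest class that contains the $yd$ for $d\in\cD$, is closed under colimits, and contains either both ends of a local map or neither.

\begin{lem}\label{lem:cell}
If every representable is cellular, then $(\cC,\cD)$ is hypercomplete. If $(\cC,\cD)$ is hypercomplete, then every presheaf is cellular.
\end{lem}

\begin{proof}
The presheaves $Z$ such that $\Map(Z,-)$ inverts all $\cD$-equivalences between sheaves satisfy the three conditions above. This gives the first claim. For the second, the left Kan extension of $Z|_\cD$ is cellular and maps to $Z$ by a $\cD$-equivalence.
\end{proof}

We write $\partial c\subseteq yc$ for the sieve of morphisms that are not split epimorphisms.

\begin{proof}[Proof of Proposition~\ref{prop:EZ}]
Condition (SUR1) of \cite{Mar} holds, by replacing each morphism with its monic part. So $\cC$ is universally rigid. Fix $\cD$ and an object $c$. We show that $yb$ is cellular for each subobject $b$ of $c$, by induction on $b$. We may suppose $b\notin\cD$, and then $\partial b$ covers $b$. Consider the map $\colim_{a<b}ya\to\partial b$. Its fiber over $u$ is the nerve of the poset of proper subobjects through which $u$ factors. This poset has a least element, the monic part of $u$. So the map is an equivalence and $yb$ is cellular.
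\end{proof}

Let $(\cC,\cD)$ be as in Theorem~\ref{thm:nil}, and let $\cD_k\subseteq\cD$ consist of the objects of height at most $k$. Thus $\cD_0=\varnothing$ and $\cD_h=\cD$.

\begin{lem}\label{lem:key}
If $f$ is a $\cD_k$-equivalence and $g$ is $\cD_{k-1}$-local, then $f\pp g$ is $\cD_k$-local.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of the $\cD_k$-covering sieves and of the inclusions $\partial e\to ye$ for $e\in\cD$ of height $k$. By universal rigidity, the topology generated by $\Sigma$ comes from a subcategory. An object of that subcategory has no proper covering sieve, so it lies in $\cD_{k-1}$. The localization at $\Sigma$ therefore inverts all $\cD_{k-1}$-local maps. For fixed $f$, the maps $g$ such that $f\pp g$ is $\cD_k$-local are closed under composition, base change and colimits, and they include the $\cD_k$-local maps. By \ref{A}, it remains to treat $g:\partial e\to ye$.

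We work in $\Sh(\cC_{/e},(\cD_k)_{/e})$, where $\partial e$ gives a subterminal object. A map is invertible as soon as it is invertible on the corresponding open subtopos and on its closed complement \cite[Lem.~A.5.11]{HA}. On the open subtopos, $g$ is invertible, hence so is $f\pp g$.

The closed complement is the topological localization that further inverts $\varnothing\to\partial e$. As for ordinary toposes, its topology comes from the objects of $(\cD_k)_{/e}$ that are not in $\partial e$. These are split epimorphisms $d\to e$ with $d$ of height at most $k$, so they are invertible. The closed complement is thus $\Sh(\cC_{/e},\{\id_e\})$.

This last site is hypercomplete. Indeed, $\id_e$ is terminal, so each representable $yu$ receives an $\{\id_e\}$-equivalence from the constant presheaf on the set of sections of $u$. This map is between discrete presheaves, hence local, and Lemma~\ref{lem:cell} applies. On the closed complement, $f\pp g$ becomes $f\times ye$. Its value at $\id_e$ is the equivalence $f(e)$, so it is invertible.
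\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
\emph{(i)} Let $f_1,\dots,f_h$ be $\infty$-connected maps of such a subtopos. As maps of presheaves, they are $\cD$-equivalences. The unit $\varnothing\to1$ of $\pp$ is $\cD_0$-local, so by Lemma~\ref{lem:key} and induction, $f_k\pp\cdots\pp f_1$ is $\cD_k$-local. Take $k=h$. The reflection onto the subtopos preserves pushout products and inverts $\cD$-local maps.

\emph{(ii)} Suppose that the site is not hypercomplete. Let $k\geq1$ be least such that some $\cD$-equivalence is not $\cD_k$-local. Its codomain is $\cD_k$-covered by objects of $\cD_k$, so it has a base change $E\to yc$, with $c\in\cD_k$, that is not $\cD_k$-local. This map is invertible at $c$, so it has a section. We view $E$ as a pointed presheaf on $\cC_{/c}$, trivial on $\cD_{/c}$.

By Lemma~\ref{lem:key} and the choice of $k$, the pushout product of any two $\cD$-equivalences is $\cD_k$-local. The same holds for their pushout product over $yc$, which is a base change of it. This applies to the diagonal of $\Sigma^nE\to1$. Let $L$ denote $\cD_k$-sheafification over $c$. By \ref{B}, the maps $L\Sigma^nE\to\Omega L\Sigma^{n+1}E$ are equivalences.

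The $L\Sigma^nE$ thus form a sheaf of spectra for $\cD_k$, and a fortiori for $\cD$. The map from $\Sigma^\infty E$ to this sheaf is nonzero, because $LE$ is not trivial. So the $\cD$-sheafification of $\Sigma^\infty E$ is nonzero, and it vanishes on $\cD_{/c}$.

\emph{Optimality.} Take $(\cC,\cD)$ and $F$ from Example~\ref{ex:three}, with $k=\mathbb Q$. The site $(\cC^n,\cD^n)$ has height $n+1$. Let $f$ be the counit of the left Kan extension from $\cD$ at $yX$, and let $f_i$ be its pullback along the $i$th projection. Each $f_i$ is a $\cD^n$-equivalence.

There are three simple presheaves of rational vector spaces on $\cC$, all absolutely simple: the constant one, and $S_X$ and $S_Y$, concentrated at $X$ and $Y$. Let $N$ be the covariant functor dual to $F$. The functor $-\otimes_\cC N$ kills $\mathbb Q[y0]$ and $\mathbb Q[yY]$, and it kills $S_X$ because $F$ is a sheaf. A simple presheaf on $\cC^n$ is an external product of simple ones, and if it vanishes on $\cD^n$, one of the factors is $S_X$. Therefore $\mathbb Q[-]\otimes_{\cC^n}N^{\boxtimes n}$ inverts the covering sieves, hence all local maps. It sends $f_1\pp\cdots\pp f_n$ to a map with cofiber $N(X)^{\otimes n}\neq0$.
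\end{proof}

\begin{lem}\label{lem:continuum}
Suppose that for each prime $p$, the site $(\cC,\cD)$ has a nonzero sheaf $F_p$ of complexes over $\mathbb F_p$ that vanishes on $\cD$. Then $\cP(\cC)$ has at least $2^{\aleph_0}$ subtoposes.
\end{lem}

\begin{proof}
After a shift, $E_p=\Omega^\infty F_p$ is not terminal. For a set $\Pi$ of primes, let $\cX_\Pi$ be the largest subtopos inverting the covering sieves and the maps $E_p\to1$ for $p\in\Pi$. It does not contain these $E_p$. We show that it contains $E_q$ for $q\notin\Pi$, so that the $\cX_\Pi$ are all distinct.

By \ref{A}, we must check that $\Map(-,E_q)$ inverts each base change $g$ of an iterated diagonal of $E_p\to1$, for $p\neq q$. Factor $g$ objectwise as a map $g'$ with simply connected fibers, followed by a $1$-truncated map $g''$. Then $g''$ is a truncated $\cD$-equivalence, so it is local. The homotopy groups of the fibers of $g'$ are killed by $p$, so $g'$ is objectwise an $\mathbb F_q$-homology equivalence. Both are inverted by $\Map(-,E_q)$.
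\end{proof}

\subsection{Categories with a zero object}

From now on, all sites have a zero object $0$, with $0\in\cD$. We describe such a \emph{pointed} category by its nonzero objects and its pointed hom-sets.

Let $\cP_*(\cC)\subseteq\cP(\cC)$ consist of the presheaves with $F(0)\simeq *$. Their values are canonically pointed, and colimits in $\cP_*(\cC)$ are computed objectwise in $\cS_*$. Zero-preserving functors on $\cC$, and their natural transformations, extend uniquely to colimit-preserving functors on $\cP_*(\cC)$. Since sheafification preserves $\cP_*(\cC)$, such a functor inverts all local maps once it inverts the covering sieves.

We now define cellular objects using the colimits of $\cP_*(\cC)$. These are ordinary colimits of diagrams augmented by $y0$, so Lemma~\ref{lem:cell} holds for $\cP_*(\cC)$ with the same proof.

\begin{lem}\label{lem:tele}
Given cofiber sequences $Z_{n+1}\to G_n\to Z_n$ in $\cP_*(\cC)$ for $n\geq0$, the object $Z_0$ lies in the closure of the $G_n$ under colimits.
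\end{lem}

\begin{proof}
Put $Z_n^0=*$ and let $Z_n^{k+1}$ be the cofiber of $Z_{n+1}^k\to Z_{n+1}\to G_n$. By induction, we obtain sequences $Z_n^0\to Z_n^1\to\cdots$ over $Z_n$. Objectwise, $Z_n$ is obtained from $Z_n^k$ by attaching cells of dimension at least $k$, since passing to cofibers raises the dimension of the cells by one. Hence $Z_0\simeq\colim_kZ_0^k$.
\end{proof}

\begin{lem}\label{lem:global}
Suppose that all long enough composites of non-identity morphisms between objects outside $\cD$ are zero. If every sheaf of spaces on $\cC$ that is trivial on $\cD$ is trivial, then the site is hypercomplete. The same holds for sheaves of $R$-modules and $R$-hypercompleteness.
\end{lem}

\begin{proof}
Let $E$ be a sheaf on $\cC_{/c}$ that is trivial on $\cD_{/c}$. Its restriction along $\cC\cong\cC_{/0}\to\cC_{/c}$ is trivial by assumption, so $E(u)$ is trivial when $u$ is a zero morphism. Suppose that $E(u)$ is not trivial for some $u:c'\to c$. Then $c'\notin\cD$, and $E(u)$ is a limit of the $E(ug)$ for $g\in I_{c'}$. So $E(ug)$ is not trivial for some $g\neq\id$. Iterating, we reach a zero morphism, a contradiction. Thus $E$ is trivial. For spaces, apply this to the fibers of a $\cD$-equivalence of sheaves.
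\end{proof}

\begin{lem}\label{lem:triangular}
Let $\cC$ be a finite pointed category whose nonzero objects are divided into linearly ordered blocks. Suppose that every morphism from a block to a strictly lower one is zero, and that within a block every composite of two non-identity morphisms is zero. Then $\cC$ is $\infty$-universally rigid.
\end{lem}

\begin{proof}
The only idempotents are identities and zeros, so $\cC$ is universally rigid by (C1). The case $\cD=\varnothing$ is trivial, and otherwise Lemma~\ref{lem:global} applies. Let $F$ be a sheaf that is trivial on $\cD$. Call $Z\in\cP_*(\cC)$ \emph{null} if $\Map(Z,F)\simeq*$. Null objects are closed under colimits and extensions. We show that the representables are null, by induction on the block.

A presheaf supported on the lower blocks is a colimit of their representables, hence null. For $c$ in the current block, let $P_c$ be the quotient of $yc$ by its part on the lower blocks. Let $S_c$ be the presheaf with value $S^0$ at $c$, trivial elsewhere, on which the non-identity morphisms act by zero. There is a cofiber sequence
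\[\textstyle\bigvee_{b\to c}S_b\longrightarrow P_c\longrightarrow S_c,\]
where the wedge runs over the nonzero non-identity morphisms to $c$ in the block.

If $b\notin\cD$, then $*\to S_b$ is local and $S_b$ is null. If $d\in\cD$, then $P_d$ is null, and so is its quotient by the summands $S_b$ with $b\notin\cD$. Thus every wedge of objects $S_d$ with $d\in\cD$ is the cofiber of a map from another such wedge to a null object. By Lemma~\ref{lem:tele}, these wedges are null. Then all $P_c$ and $yc$ are null, by extension.
\end{proof}

\subsection{A family of finite sites}\label{sec:family}

Let $\Lambda$ be a finite Cauchy-complete pointed category. Call an object \emph{finite} if it is discrete with finitely many elements. Call a functor on $\cP_*(\Lambda)$ \emph{finite} if it preserves colimits and sends representables to finite objects. Such a functor is given by a finite table. Suppose given
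\[V\in\cP_*(\Lambda),\qquad H:\cP_*(\Lambda)\to\cS_*,\qquad W:\cP_*(\Lambda)\to\cP_*(\Lambda),\]
all finite, and a natural map $\varphi_U:HU\wedge V\to WU$.

We define a pointed category $\cC$ whose objects are those of $\Lambda$ and a new object $X$:
\begin{align*}
\cC(\lambda,\mu)&=\Lambda(\lambda,\mu)\vee(Wy\mu)(\lambda),&\cC(\lambda,X)&=V(\lambda),\\
\cC(X,\mu)&=Hy\mu,&\cC(X,X)&=\{0,\id\}.
\end{align*}
The morphisms of $\Lambda$ act by functoriality, and a composite $\lambda\to X\to\mu$ is given by $\varphi_{y\mu}$. Every other composite of two elements of $V$, $H$, $W$ is zero. Associativity follows from the naturality of $\varphi$, as any product of three such elements is zero. There is no new non-identity idempotent other than zero, so $(\cC,\cD)$ is a finite site, where $\cD$ consists of all objects but $X$. Example~\ref{ex:three} is the case where $\cP_*(\Lambda)=\cS_*$, $V=S^0$, and $H$, $W$, $\varphi$ are identities.

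Let $j_!:\cP_*(\Lambda)\to\cP_*(\cC)$ be the left Kan extension. Let $\iota:\cP_*(\Lambda)\to\cP_*(\cC)$ be the restriction along the functor $\cC\to\Lambda$ that kills $X$, $V$, $H$ and $W$. The only proper covering sieve is $m:\iota V=I_X\to yX$, and we write $S$ for its cofiber. There are a cofiber sequence and a pushout square, both natural in $U$:
\begin{equation}\label{eq:main}
QU\longrightarrow j_!U\longrightarrow\iota U,\qquad\qquad
\begin{tikzcd}
HU\wedge\iota V\ar[r,"\iota\varphi_U"]\ar[d,"HU\wedge m"']&\iota WU\ar[d,"\alpha"]\\
HU\wedge yX\ar[r,"\beta"']&QU.
\end{tikzcd}
\end{equation}
Indeed, for $U=y\mu$, take $QU$ to consist of the morphisms to $\mu$ coming from $W$ and $H$. Both diagrams are then pushouts of discrete presheaves along monomorphisms. The general case follows by taking colimits. Note that $\alpha$ is local and that $j_!U$ is cellular.

\begin{lem}\label{lem:positive}
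Suppose that $W=W_0\vee W_1$ and that $\varphi$ lands in $W_1$. If $\iota W_1W_0^nU$ is cellular for all $n\geq0$, then so is $\iota U$. If $\iota V$ is cellular, the site is hypercomplete.
\end{lem}

\begin{proof}
Put $U_n=W_0^nU$. By \eqref{eq:main}, $QU_n\simeq\iota U_{n+1}\vee Q_n$, where $Q_n$ receives a local map from $\iota W_1U_n$. The cofiber $G_n$ of $Q_n\to j_!U_n$ is cellular, and there are cofiber sequences $\iota U_{n+1}\to G_n\to\iota U_n$. Apply Lemma~\ref{lem:tele}. The last claim follows from Lemma~\ref{lem:cell}, since $m$ is local.
\end{proof}

For the next two lemmas, we fix $R$ and work with presheaves of $R$-modules vanishing at $0$. All the functors and diagrams above extend to them. We omit $R\wedge-$ from the notation, and write $[-,-]$ for mapping spectra. A presheaf $F$ is a sheaf if and only if $[S,F]=0$.

\begin{lem}\label{lem:null}
If $R\wedge\varphi_{W^nV}$ is null-homotopic for all $n\geq0$, then the site is $R$-hypercomplete.
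\end{lem}

\begin{proof}
Let $F$ be a sheaf vanishing on $\cD$, and let $U=W^nV$. The pushout in \eqref{eq:main} gives $QU\simeq\iota WU\oplus(HU\wedge S)$. Consider the composite
\[\iota U\longrightarrow\Sigma QU\longrightarrow\Sigma\iota WU\]
of the connecting map and the projection. It is inverted by $[-,F]$, which kills $j_!U$ and $HU\wedge S$. It is null at each object, because $j_!U\to\iota U$ has a section at each object. So the sequence $\iota V\to\Sigma\iota WV\to\Sigma^2\iota W^2V\to\cdots$ has colimit zero, and $F(X)\simeq[\iota V,F]=0$. We conclude by Lemma~\ref{lem:global}.
\end{proof}

An element $z\in\pi_*(HW^nV)$ gives a graded map $\theta_z=\varphi\circ(z\wedge V):V\to W^{n+1}V$. For $z'\in\pi_*(HW^{n'}V)$, define
\[z\cdot z'=HW^{n'}(\theta_z)(z')\ \in\ \pi_*(HW^{n'+n+1}V).\]
By naturality, $\theta_{z\cdot z'}=\pm W^{n'+1}(\theta_z)\circ\theta_{z'}$. Longer products are bracketed from the left. The next proof adapts the telescope argument by which Bass \cite{Bass} obtains T-nilpotence.

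\begin{lem}\label{lem:negative}
Suppose that there is a sequence $z_1,z_2,\dots$ with $z_1\cdots z_k\neq0$ for all $k$. Then some nonzero sheaf of $R$-modules on $\cC$ vanishes on $\cD$. This is the case if $R\wedge V\neq0$ and some $\theta_z$ is a split monomorphism.
\end{lem}

\begin{proof}
Let $\cQ$ be the quotient of the presheaves of $R$-modules by the localizing subcategory generated by the $y\lambda$. It is equivalent to the subcategory of presheaves vanishing on $\cD$, which contains $S$. On this subcategory, the image $P$ of $yX$ represents the evaluation at $X$, so $P$ is compact in $\cQ$.

In $\cQ$ we have $j_!U=0$, hence $\iota U\simeq\Sigma QU$. The maps $\alpha$ and $\beta$ thus give natural graded maps
\[\tau:\iota WU\to\iota U,\qquad\sigma:HU\wedge P\to\iota U,\qquad\text{with}\quad\sigma\circ(HU\wedge m)=\tau\circ\iota\varphi_U.\]
For $z\in\pi_*(HW^nV)$, let $\langle z\rangle=m\circ\tau^n\circ\sigma\circ(z\wedge P)$, a graded endomorphism of $P$. Then $\langle z\rangle\circ m=\pm\, m\circ\tau^{n+1}\circ\iota\theta_z$. Moving $\iota\theta_z$ past $\tau$ and $\sigma$ by naturality gives
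\[\langle z\rangle\circ\langle z'\rangle=\pm\langle z\cdot z'\rangle.\]

We claim that $z\mapsto\langle z\rangle$ is injective on $\pi_*(HW^nV)$. For an $R$-module $M$, the composite $M\to[P,M\wedge P]\to[P,M\wedge S]\simeq M$ is the identity. Hence $[P,M\wedge P]\simeq M\oplus[P,M\wedge\iota V]$. Taking $M=R$, we see that $m$ is injective on $\pi_*[P,-]$. Taking $M=HU$, the pushout in \eqref{eq:main} gives
\[[P,QU]\simeq HU\oplus[P,\iota WU],\]
with summands included by $\beta$ and $\alpha$. So $\tau$ is injective on $\pi_*[P,-]$, and $z\mapsto\sigma\circ(z\wedge P)$ is injective. This proves the claim.

Let $E(Z)$ be the colimit of the shifts of $[P,Z]$ under precomposition with $\langle z_1\rangle$, then $\langle z_2\rangle$, and so on. The functor $E$ preserves colimits. By the above, $\id_P$ survives in $E(P)$. On the other hand $E(S)=0$: every graded map $P\to S$ factors through the projection, and the projection kills $m$. So $P$ is not in the localizing subcategory generated by $S$. Its localization away from $S$ is the required sheaf.

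For the last sentence of the lemma, take $z_i=z$. Each $\theta_{z\cdots z}$ is a composite of split monomorphisms, so it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chrom}]
Let $f:M\to M'$ be a map of finite pointed simplicial sets of dimension at most $N$. Let $\Lambda$ be $\Delta_{\leq N}^\op$ with a zero object freely adjoined, and let $V$ be constant at $S^0$. The functor $[k]\mapsto M_k$ extends to a finite functor $H_M$, and $H_MV$ is the pointed colimit of $M$ over $\Delta_{\leq N}^\op$. The canonical map $H_MV\to|M|$ is an equivalence: this holds for $\Delta^k_+$ with $k\leq N$, and follows in general by attaching cells. Put
\[H=H_M,\qquad WU=H_{M'}U\wedge V,\qquad\varphi=H_f\wedge V.\]
Then $W^iV\simeq|M'|^{\wedge i}\wedge V$ and $\varphi_{W^iV}\simeq|M'|^{\wedge i}\wedge|f|\wedge V$.

If $R\wedge f$ is null, the site is $R$-hypercomplete by Lemma~\ref{lem:null}. Now let $R$ be a Morava $K$-theory, with any $\mathbb E_1$-structure, so that all $R$-modules are free. If $R_*f=0$, then $R\wedge f$ is null. If $f_*z\neq0$ for some $z$, then $\theta_z=f_*z\wedge V$ is a split monomorphism, and the site is not $R$-hypercomplete by Lemma~\ref{lem:negative}.

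It remains to choose $f$. By the periodicity theorem \cite[Thm.~9]{HS}, applied to a finite complex of type $n$ \cite{Mit}, there are a finite spectrum $T$ with $p$-torsion homology and a map $\Sigma^dT\to T$, with $d>0$, that induces an isomorphism of $K(n)_*T\neq0$ and is nilpotent on the other Morava $K$-theories. The exponents of nilpotence are bounded by the number of cells of $T$. A large power of this map is therefore zero on all these theories. Its smash product with $\mathbb Z$ is also null, for reasons of connectivity. After enough suspensions, it is represented by a map $f$ as above.
\end{proof}

\subsection{Encoding computations}

Let $\cL$ be a set of nonempty words over a finite alphabet $A$, accepted by a deterministic linear bounded automaton with read-only input. All the constructions below are computable from this automaton.

Code its configurations on an input $w$ of length $n\geq1$ by words in $\Gamma_0^n$, so that the initial configuration is $0^n$. Put $\Gamma=\Gamma_0\times\Gamma_0$ and write $0$ also for $(0,0)$. We read $x\in\Gamma^n$ as a configuration together with a counter in base $|\Gamma_0|$. Define a partial function $\nu_w$ on $\Gamma^n$ as follows.
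\begin{itemize}
\item If the configuration is accepting, $\nu_w(x)=0^n$.
\item Otherwise, if the configuration has a successor and the counter is not maximal, $\nu_w$ performs one step and increments the counter.
\item In all other cases, and when $w$ is empty, $\nu_w(x)$ is undefined.
\end{itemize}
Let $G_w$ be the pointed graph with vertices $\Gamma^n\sqcup\{*\}$ and with one edge out of each $x\in\Gamma^n$, going to $\nu_w(x)$ if it is defined and to $*$ otherwise. Because of the counter, a cycle of $\nu_w$ must use the first rule, and so pass through $0^n$. Such a cycle exists if and only if $w$ is accepted, since an accepting run repeats no configuration and cannot exhaust the counter. Therefore:
\begin{equation}\label{eq:graph}
\parbox{0.85\textwidth}{If $w\notin\cL$, then $G_w$ is a tree. If $w\in\cL$, then the vertex $0^n$ is not in the component of the base point.}
\end{equation}

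We now produce $G_w$ by finite functors. Read a triple $(w,x,x')$ of words of equal length as a word over $A\times\Gamma\times\Gamma$. One step of a Turing machine and the increment of a counter are regular relations, and regular relations are closed under Boolean operations and projections. So there is a complete deterministic finite automaton, with initial state $q_0$ and two disjoint sets of states $J_1$ and $J_2$, such that:
\begin{itemize}
\item $(w,x,x')$ leads to $J_1$ if and only if $x'=\nu_w(x)$;
\item $(w,x,x')$ leads to $J_2$ if and only if $\nu_w(x)$ is undefined and $x'=x$.
\end{itemize}

Let $\Lambda_1$ be the free pointed category with an object $o$, an object for each state $q$, and two morphisms $o\rightrightarrows q$ for each $q$. An object $U\in\cP_*(\Lambda_1)$ consists of pointed spaces and maps $s,t:U(q)\to U(o)$. For $a\in A$, define
\[(T_aU)(o)=\bigvee_{\gamma\in\Gamma}U(o),\qquad(T_aU)(q')=\bigvee_{q\xrightarrow{(a,\gamma,\gamma')}q'}U(q).\]
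On the summand indexed by a transition, $s$ goes to the summand $\gamma$ and $t$ to the summand $\gamma'$. For $w=a_1\cdots a_n$, put $T_w=T_{a_n}\cdots T_{a_1}$.

Let $v(o)=v(q_0)=S^0$, with $s=t=\id$, and let $v$ be trivial elsewhere. Let $\Gr U$ be the coequalizer in $\cS_*$ of the two maps
\[\textstyle\bigvee_{q\in J_1\cup J_2}U(q)\rightrightarrows U(o),\]
where the first is $s$, and the second is $t$ on $J_1$ and zero on $J_2$. It sends each representable to $S^0$ or $S^0\vee S^0$, up to equivalence. So $\Gr$ is a finite functor, as are the $T_a$.

By induction on $w$, the non-base points of $(T_wv)(o)$ are the words in $\Gamma^n$, and those of $(T_wv)(q)$ are the pairs $(x,x')$ such that $(w,x,x')$ leads to $q$. Hence
\[\Gr(T_wv)\simeq G_w,\qquad\text{and similarly}\qquad\Gr(T_w\,yo)\simeq(\Gamma^n)_+.\]

\begin{proof}[Proof of Theorem~\ref{thm:undec}(ii)]
Suppose that $A$ contains a letter $\#$. A \emph{path} is an infinite sequence of words $u_1,u_2,\dots$ without $\#$ such that $u_i\#u_{i+1}\in\cL$ for all $i$. We build a finite site that is hypercomplete if and only if there is no path.

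This is enough. The set of machines enumerating a binary relation on $\mathbb N$ with no infinite chain is $\Pi^1_1$-complete \cite[Ch.~16]{Rog}. Given such a machine, let $\cL$ consist of the words $\mathtt a^i\mathtt b^r\#\mathtt a^{i'}\mathtt b^{r'}$ such that $(i,i')$ is enumerated within $r$ steps. This language is accepted deterministically in linear space, and it has a path exactly when the relation has an infinite chain.

Let $\Lambda=\Lambda_1\wedge\Lambda_1$: its nonzero objects are the pairs, and its hom-sets are smash products. Write $\boxtimes$ for the external smash product, which preserves colimits in each variable and preserves representables. Define finite functors by
\[W_a(U\boxtimes U')=T_aU\boxtimes T_aU'\quad(a\neq\#),\qquad W_\#(U\boxtimes U')=\Gr U\wedge(T_\#U'\boxtimes v).\]
Thus two tests run in parallel. At each $\#$, the older one is evaluated and a new one starts.

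Put $W_0=\bigvee_{a\neq\#}W_a$, $W_1=W_\#$ and $W=W_0\vee W_1$. Let $V=yo\boxtimes yo$ and let $H$ be the evaluation at $(o,o)$. For each $a\in A$ there is a natural map $b_a:H\to HW_a$, built from the inclusions $U(o)\to(T_aU)(o)$ of the summand $0$ and from the map $U(o)\to\Gr U$. Let $\varphi_U:HU\wedge V\to W_\#U$ be adjoint to $b_\#$, and form the site of Section~\ref{sec:family}. Defining $W_w$ like $T_w$, we have for $k\geq2$
\begin{equation}\label{eq:run}
W_{u_1\#\cdots u_k\#}V\simeq\Gr(T_{u_1}yo)\wedge\Gr(T_{u_1\#u_2}yo)\wedge\bigwedge_{2\leq i<k}G_{u_i\#u_{i+1}}\wedge(T_{u_k\#}v\boxtimes v).
\end{equation}

Suppose that the site is not hypercomplete. By Lemma~\ref{lem:positive}, $\iota V$ is not cellular. The same lemma shows that whenever $\iota U$ is not cellular, there is a word $u$ without $\#$ such that $\iota W_{u\#}U$ is not cellular. We obtain $u_1,u_2,\dots$ such that none of the objects \eqref{eq:run} is trivial. By \eqref{eq:graph}, $u_2,u_3,\dots$ is a path.

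Conversely, let $u_1,u_2,\dots$ be a path, and take $R=\mathbb Z$. For a word $w$, let $x_w\in HW_wV$ be the image of $\id\in HV$ under the successive maps $b_a$. Let $z_i$ be the class of $x_{u_i}$ in reduced homology. By the naturality of the $b_a$, the product $z_1\cdots z_k$ is the class of $x_{u_1\#\cdots\#u_k}$. Its image under $b_\#$ is the class of the point of \eqref{eq:run} whose coordinates are all words of zeros. By \eqref{eq:graph}, each coordinate lies outside the component of the base point, so this class is nonzero. By Lemma~\ref{lem:negative}, the site is not hypercomplete.
\end{proof}

Part (i) concerns all the topologies on a category at once. We first build one suitable site. We then enlarge one of its objects so that the unwanted topologies disappear.

\begin{proof}[Proof of Theorem~\ref{thm:undec}(i)]
Let $A=\{\mathtt b\}$, and let $\cL$ consist of the words $\mathtt b^n$, $n\geq1$, such that $\cM$ halts within $n$ steps.

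\emph{Step 1: the site.} Let $\Lambda$ be $\Lambda_1$ with an additional object $B$, whose only nonzero morphism in or out is $\id_B$. Put
\[V=yB,\quad HU=\Gr(U|_{\Lambda_1}),\quad W_0U=(U(B)\wedge v)\vee T_{\mathtt b}(U|_{\Lambda_1}),\quad W_1U=HU\wedge V,\]
where presheaves on $\Lambda_1$ are extended trivially to $B$. Let $\varphi$ be the inclusion of $W_1$ in $W=W_0\vee W_1$, and let $(\cC,\cD)$ be the resulting site. We have $HV\simeq*$ and $HW_0^{n+1}V\simeq G_{\mathtt b^n}$.

If $\cM$ runs forever, all the $W_1W_0^nV$ are trivial by \eqref{eq:graph}, and the site is hypercomplete by Lemma~\ref{lem:positive}. If $\mathtt b^n\in\cL$, the vertex $0^n$ exhibits $S^0$ as a retract of $G_{\mathtt b^n}$. Its class $z$ makes $\theta_z$ a split monomorphism, so Lemma~\ref{lem:negative} applies with $R=\mathbb F_p$ for every $p$.

Let $\cC_0\subseteq\cC$ be the full subcategory omitting $B$. It satisfies the hypothesis of Lemma~\ref{lem:triangular}, with blocks $\{X\}<\{o\}<\{\text{states}\}$. So $\cC_0$ is $\infty$-universally rigid. Moreover, every composite of non-identity morphisms $c\to B\to c'$ is zero. Hence there is a functor $\cC\to\cC_0$ sending $B$ to $0$ and fixing $\cC_0$. Restriction along it is a colimit-preserving extension by zero $\zeta:\cP_*(\cC_0)\to\cP_*(\cC)$.

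\emph{Step 2: the category.} We define $\cC_\cM$ as a non-full subcategory of $\cP_*(\cC)$. Its objects are the $yc$ for $c\in\cC_0$, together with
\[\widetilde B=yB\vee\bigvee_{\lambda\in\Lambda_1}y\lambda.\]
Its morphisms are the identities and the composites of a projection onto a summand $yc$, a morphism $c\to c'$ of $\cC$ other than $\id_B$, and the inclusion of a summand $yc'$. These are closed under composition, because $\id_B$ has no nontrivial factorization.

The category $\cC_\cM$ is finite and contains $\cC_0$ as a full subcategory. Its only nontrivial idempotents are those exhibiting each $\lambda\in\Lambda_1$ as a retract of $\widetilde B$, so it is Cauchy-complete. A subcategory closed under retracts is therefore one of the following: $\cC_\cM$ itself, the subcategory $\widetilde\cD$ omitting only $X$, or a subcategory of $\cC_0$.

Write $\widetilde y$ for the Yoneda embedding of $\cC_\cM$. Let $\kappa:\cP_*(\cC_\cM)\to\cP_*(\cC)$ extend the inclusion by colimits. For $c\in\cC$, let $\rho(yc)$ be the presheaf on $\cC_\cM$ of those maps to $yc$ that factor through the projection onto a summand. Extend $\rho$ by colimits to $\cP_*(\cC)\to\cP_*(\cC_\cM)$. Then
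\[(\rho Z)|_{\cC_0}\simeq Z|_{\cC_0},\qquad(\rho Z)(\widetilde B)\simeq Z(B)\vee\bigvee_{\lambda\in\Lambda_1}Z(\lambda).\]
We have $\rho(yc)=\widetilde yc$ for $c\in\cC_0$, while $\rho(yB)$ is the cofiber of the monomorphism $\bigvee_\lambda\widetilde y\lambda\to\widetilde y\widetilde B$. It follows that the tautological map $\kappa\rho(yc)\to yc$ is always an equivalence, so $\kappa\rho\simeq\id$.

\emph{Step 3: the topology of $\widetilde\cD$.} Each of $(\cC,\cD)$ and $(\cC_\cM,\widetilde\cD)$ has a single proper covering sieve, formed by the morphisms to $X$ other than $\id_X$. The functor $\rho$ sends the first to the second, so $\kappa$ sends the second to the first.

Thus $\rho$ preserves local maps. It also sends each $yd$ with $d\in\cD$ to a cellular object, so it preserves cellular objects. If $\cM$ runs forever, then $\widetilde yX=\rho(yX)$ is cellular, and $(\cC_\cM,\widetilde\cD)$ is hypercomplete.

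If $\cM$ halts, let $F_p$ be the sheaves found in Step 1. Then $c\mapsto[\kappa\widetilde yc,F_p]$ is a sheaf on $\cC_\cM$ that vanishes on $\widetilde\cD$ but not at $X$. Lemma~\ref{lem:continuum} gives $2^{\aleph_0}$ subtoposes.

\emph{Step 4: the other topologies.} The empty subcategory and $\cC_\cM$ itself give hypercomplete sites. Let $\cD'\subseteq\cC_0$ be nonempty and closed under retracts. We show that $(\cC_\cM,\cD')$ is always hypercomplete.

The functor $\rho\zeta$ preserves colimits and discreteness, and it does not change the values on $\cC_0$. So it sends $\cD'$-covering sieves to $\cD'$-equivalences of discrete presheaves, and hence it preserves local maps. Moreover, any discrete $Z\in\cP_*(\cC_\cM)$ has the same sheafification as $\rho\zeta(Z|_{\cC_0})$, namely the right Kan extension of $Z|_{\cD'}$. Taking $Z=\widetilde yd$ with $d\in\cD'$, we see that $\rho\zeta$ preserves cellular objects. Every object of $\cP_*(\cC_0)$ is cellular, since $(\cC_0,\cD')$ is hypercomplete. So every discrete $Z$ is cellular, and Lemma~\ref{lem:cell} concludes.
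\end{proof}

\section{Concluding remarks}

Apply Theorem~\ref{thm:undec}(i) to a machine searching for a contradiction in ZFC. We obtain a finite category that can in principle be written down, and whose presheaf $\infty$-topos has finitely many subtoposes if and only if ZFC is consistent. The subtoposes of its ordinary presheaf topos can be listed by inspection.

The constructions have additive ancestors. The complex $F(Y)$ of Example~\ref{ex:three} is the basic acyclic complex of injectives that is not contractible. Such complexes form the stable derived category of Krause \cite{Kra}, which measures the singularities of a ring. The category $\cQ$ of Lemma~\ref{lem:negative} is a derived quotient in the manner of Drinfeld \cite{Dri}. That undecidable problems can be encoded in the homological algebra of finite objects goes back to Anick \cite{Ani}.

Three questions are left open. The first is whether the hypercompleteness of finite sites is itself $\Pi^1_1$. For the sites of Theorem~\ref{thm:undec}(ii), it amounts to the well-foundedness of a computable tree, which resembles the winning condition of the game in \cite{Mar}. A general description of that form would show that our lower bound is exact. The second is whether Theorem~\ref{thm:nil}(ii) holds for universally rigid categories of infinite height. The third is whether the subtoposes of $\cP(\cC)$ always form a set when $\cC$ is finite.

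\end{document}
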